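\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\HP}{{\mathbb{HP}}}
\newcommand{\OP}{{\mathbb{OP}}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\title{Rational Projective Planes from Branched Double Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Su's theorem that 32 is the first dimension above 16 containing a smooth rational projective plane, and that it contains infinitely many. The manifolds are obtained by elementary surgery from branched covers of products of 2-spheres and from products of complex projective spaces. Neither the Hattori--Stong theorem nor the Barge--Sullivan realization theorem is used.
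\end{abstract}

\maketitle

\section{Introduction}

The projective planes $\CP^2$, $\HP^2$ and $\OP^2$ have integral cohomology ring $\Z[x]/\langle x^3\rangle$. By Adams' solution of the Hopf invariant one problem \cite{ad1}, no closed manifold of dimension above 16 has such a ring. Over $\Q$ there is more room. A \emph{rational projective plane} is a simply-connected, closed, smooth manifold $M^{2n}$ with
$$H^*(M;\Q)\cong\begin{cases}\Q & *=0,\,n,\,2n;\\ 0&\text{otherwise.}\end{cases}$$
The purpose of this paper is to give a simpler proof of the following result.

\begin{theorem}[Su \cite{su}]\label{main}
No rational projective plane has dimension strictly between $16$ and $32$. In dimension $32$ rational projective planes exist, and they represent infinitely many homeomorphism types.
\end{theorem}

The hard part is existence. Su uses the rational surgery theorem of Barge \cite{bg} and Sullivan \cite{sul} to reduce it to finding a manifold with suitable Pontryagin numbers, and the Hattori--Stong theorem to decide which numbers occur. This requires expanding nineteen characteristic classes and solving seven congruences together with the signature equation. Kennard and Su \cite{ks} start from the same two theorems. By a calculation with symmetric functions and Bernoulli numbers, they reduce the conditions in each dimension to one quadratic congruence, and they find further examples in dimensions 128 and 256. They also report independent work of Kreck and Zagier.

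Here we write down the required manifold, so that there are no integrality conditions to verify. Branched double covers give a 16-manifold $Y_4$ whose only nonzero rational Pontryagin class in positive degree is $p_4$. Together with products of complex projective spaces, they also give a 32-manifold $V$ of signature $7\cdot31\cdot151\cdot257\cdot3617$ whose only nonzero Pontryagin number is $p_8$. For integers $t$ and $b$, consider the cobordism class
$$2t^2\,[Y_4\times Y_4]+b\,[V].$$
Its Pontryagin number $p_4^2$ is automatically a square. Its signature can be made equal to 1, because the five primes above are $\equiv\pm1\pmod 8$. Surgery then turns it into a rational projective plane.

Several ingredients have antecedents. Our branched covers are elementary substitutes for the almost parallelizable manifolds of Milnor and Kervaire \cite{mk}, whose signatures depend on the order of the image of $J$. They are built from the squaring map of a line bundle, a device familiar from Adams \cite{ad2}; signatures of branched covers were studied by Hirzebruch \cite{hi}. Krannich and Reinhold \cite{kr} combine the Milnor--Kervaire signature in dimension $8k$ with the square of the one in dimension $4k$ in their work on highly connected manifolds. The nonexistence arguments are not new. They come from \cite{su}, Fowler--Su \cite{fs} and \cite{ks}, and are included to make the proof complete.

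Section 2 carries out the surgery, one sphere at a time. Section 3 constructs the manifolds and proves Theorem \ref{main}. Unless it is a total space, a piece of a surgery or a cobordism, a manifold is closed, smooth and oriented; it need not be connected. Pontryagin classes have rational coefficients, and $\sigma$ denotes the signature.

\section{Rational surgery}

We need to know only the following about rational projective planes in a given cobordism class.

\begin{theorem}\label{surgery}
Let $N$ be a $32$-manifold such that

\textup{(i)} $\sigma(N)=1$;

\textup{(ii)} $p_4^2[N]$ is the square of a nonzero integer; and

\textup{(iii)} every Pontryagin number of $N$ involving $p_1$, $p_2$ or $p_3$ vanishes.

\noindent Then $N$ is oriented cobordant to a rational projective plane.
\end{theorem}

\begin{remark}
The Barge--Sullivan theorem also gives a rational projective plane with the Pontryagin numbers of $N$, and a reader content to quote it may pass to Section 3. Step 1 below is a reduced form of the localization argument in its proof; compare \cite[Section 2]{su}. Steps 2 and 3 follow Milnor \cite{mi}.
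\end{remark}

\begin{proof}[Proof of Theorem \ref{surgery}]
Conditions (i)--(iii) are cobordism invariants, so they persist throughout.

\emph{Step 1: removing $p_1,p_2,p_3$.} Let $B\to BSO$ be the homotopy fiber of
$$(p_1,p_2,p_3)\colon BSO\to K(\Q,4)\times K(\Q,8)\times K(\Q,12).$$
The Pontryagin classes define a rational equivalence $BSO\to\prod_{i\geq1} K(\Q,4i)$. Hence $B$ is simply-connected, $\pi_i(B)$ is torsion for $i<16$, and
$$H^*(B;\Q)=H^*(BSO;\Q)/\langle p_1,p_2,p_3\rangle .$$
The fiber of $B\to BSO$ has the mod $\ell$ homology of a point for every prime $\ell$, so the groups $H_*(BSO,B;\Z)$ are $\Q$-vector spaces. By the Thom isomorphism they are the homology groups of the cofiber of the map of Thom spectra $MB\to MSO$. For a connective spectrum whose homology groups are $\Q$-vector spaces, the Hurewicz map is an isomorphism. The Pontryagin--Thom theorem \cite[Chapter II]{st} therefore gives an exact sequence
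$$\Omega^B_{32}\longrightarrow\Omega^{SO}_{32}\longrightarrow H_{32}(BSO,B;\Q),$$
in which $N$ goes to the image of $\nu_*[N]$, where $\nu\colon N\to BSO$ classifies the stable normal bundle.

The ideal $\langle p_1,p_2,p_3\rangle$ is unchanged on passing from tangential to normal classes, so $\nu_*[N]$ annihilates it by (iii). Thus $\nu_*[N]$ comes from $H_{32}(B;\Q)$. By exactness, $N$ is cobordant to a manifold $M$ whose stable normal bundle lifts to $B$.

\emph{Step 2: below the middle dimension.} Make $M$ connected and simply-connected by oriented surgeries on 0- and 1-spheres. The lift extends over their traces, since the fiber of $B\to BSO$ is 2-connected.

Suppose that the least $i>0$ with $H_i(M;\Q)\neq0$ is less than 16. By the rational Hurewicz theorem, some $\alpha\in\pi_i(M)$ is nonzero in $H_i(M;\Q)$. Passing to a multiple, we may assume that $\alpha$ vanishes in $\pi_i(B)$. For $1<i<\frac12\dim M$, any such element is represented by an embedded $S^i\times D^{32-i}$ for which the lift extends over the trace of the surgery \cite[Lemma 2]{kreck}. If $M'$ is the result of the surgery, the trace is homotopy equivalent both to $M\cup_\alpha e^{i+1}$ and to $M'\cup e^{32-i}$. As $32-i\geq i+2$, the surgery lowers the Betti number $b_i$ by one and changes neither $\pi_1$ nor the lower Betti numbers. Repeating this and using Poincar\'e duality, we arrange that $H_*(M;\Q)$ is concentrated in degrees 0, 16 and 32. The lift is no longer needed.

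\emph{Step 3: the middle dimension.} By (i), $b_{16}(M)=2g+1$ for some $g\geq0$. Suppose $g>0$. The intersection form on $H_{16}(M;\Z)/\mathrm{torsion}$ is unimodular, indefinite and of odd rank, so it is isomorphic to $(g+1)\langle1\rangle\oplus g\langle-1\rangle$ \cite[Chapter II]{mh}. By (ii), the Poincar\'e dual $v$ of $p_4$ spans a copy of $\langle1\rangle$ over $\Q$. Witt cancellation gives $v^\perp\cong g\langle1\rangle\oplus g\langle-1\rangle$. Hence there is a nonzero $\alpha\in H_{16}(M;\Q)$ with
$$\alpha\cdot\alpha=0,\qquad\langle p_4,\alpha\rangle=0 .$$
A nonzero multiple of $\alpha$ comes from $\pi_{16}(M)$. Since $p_4$ detects $\pi_{16}(BSO)\otimes\Q$, the tangent bundle is stably trivial on a further multiple. As $M$ is simply-connected, this multiple is represented by an embedded sphere. Its normal bundle is stably trivial with Euler number zero, hence trivial \cite[Lemmas 6 and 7]{mi}.

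Let $M_0$ be the complement of an open tubular neighborhood of this sphere, and let $M'=M_0\cup(D^{17}\times S^{15})$ be the result of surgery. The groups $H_j(M,M_0)$ vanish for $j<16$. The map $H_{16}(M;\Q)\to H_{16}(M,M_0;\Q)\cong\Q$ is intersection with the sphere, so it is onto. Thus $M_0$ is simply-connected with $b_j(M_0)=0$ for $0<j<16$. The same holds for $M'$, which is obtained from $M_0$ by attaching cells of dimensions 17 and 32. Finally $\chi(M')=\chi(M)-2$, so $b_{16}(M')=2g-1$. After $g$ such surgeries we have a rational projective plane.
\end{proof}

\section{Rational projective planes}

A nondegenerate form of rank one cannot be skew-symmetric, so the dimension of a rational projective plane is divisible by 4. We orient it to have signature 1. We must exclude dimensions 20, 24 and 28, and construct examples in dimension 32.

\subsection{Signature formula}
Let $B_2=\frac16$, $B_4=-\frac1{30},\dots$ be the Bernoulli numbers. We will use
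$$B_6=\tfrac1{42},\qquad B_8=-\tfrac1{30},\qquad B_{12}=-\tfrac{691}{2730},\qquad B_{16}=-\tfrac{3617}{510}.$$
The signature of a $4k$-manifold is the value of Hirzebruch's polynomial $L_k$, in which $p_k$ has coefficient
\begin{equation}\label{sk}
s_k=\frac{2^{2k}(2^{2k-1}-1)|B_{2k}|}{(2k)!}
\end{equation}
\cite[Section 19]{ms}. The 2-adic order of $B_{2k}$ is $-1$ \cite[Appendix B]{ms}, and that of $(2k)!$ is $2k-\operatorname{wt}(k)$, where $\operatorname{wt}(k)$ counts the ones in the binary expansion of $k$. Therefore
\begin{equation}\label{ord}
\operatorname{ord}_2(s_k)=\operatorname{wt}(k)-1 .
\end{equation}

\subsection{Dimensions 20, 24 and 28}
These dimensions are excluded by the signature formula alone.

\begin{lemma}\label{none}
No rational projective plane has dimension $20$, $24$ or $28$.
\end{lemma}

\begin{proof}
Let $M^{4k}$ be a rational projective plane. If $k=5$ or $7$, the signature formula reads $1=s_k\,p_k[M]$. This is impossible, since $p_k[M]$ is an integer and $\operatorname{ord}_2(s_k)>0$.

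Let $k=6$. The form on $H^{12}(M;\Z)/\mathrm{torsion}$ is $\langle1\rangle$, so $p_3^2[M]=x^2$ for an integer $x$. Applying the multiplicativity of $L$ to $(1+a)(1+b)$, with $a$ and $b$ of degree 12, and comparing the coefficients of $ab$, we see that $p_3^2$ has coefficient $\frac12(s_3^2-s_6)$ in $L_6$. Hence
$$2=(s_3x)^2+s_6\,(2p_6[M]-x^2).$$
By \eqref{sk}, the prime 691 divides the numerator of $s_6$ and does not divide the denominator of $s_3$. So 2 is a square modulo 691, contradicting $691\equiv3\pmod8$.
\end{proof}

\subsection{Manifolds with one Pontryagin number}
We give two constructions of $4k$-manifolds whose only nonzero Pontryagin number is $p_k$. The first controls the odd primes in the signature, and the second controls the prime 2.

\begin{lemma}\label{cover}
Let $k\geq1$, $n=2k$ and $r=2^{n-1}$. There is a $4k$-manifold $Y_k$ with $p_i(Y_k)=0$ for $0<i<k$ and
\begin{equation}\label{sigY}
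\sigma(Y_k)=-2^{r+2n}\,(2^{n-1}-1)(2^n-1)\,\frac{B_n}{n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $X=(S^2)^n$, let $u_1,\dots,u_n\in H^2(X;\Z)$ be the standard generators, and put $u=u_1\cdots u_n$. The vectors $\eps\in\{\pm1\}^n$ with $\eps_1\cdots\eps_n=1$ form a group of order $r$. For each of them put $c_\eps=\sum_i\eps_iu_i$. The character $\eps\mapsto\prod_{i\in S}\eps_i$ of this group is trivial only when $S$ is empty or all of $\{1,\dots,n\}$, so
$$\sum_\eps e^{c_\eps}=\sum_\eps\prod_i(1+\eps_iu_i)=r(1+u).$$
That is, $\sum_\eps c_\eps^j/j!$ is zero for $0<j<n$ and equals $ru$ for $j=n$. Taking logarithms, we obtain for every $F\in\Q[[z]]$ with $F(0)=1$
\begin{equation}\label{prod}
\prod_\eps F(c_\eps)=1+r\,(\log F)^{(n)}(0)\,u .
\end{equation}

Let $\lambda_\eps$ be the complex line bundle on $X$ with first Chern class $c_\eps$, and put $E=\bigoplus\lambda_\eps$ and $E'=\bigoplus\lambda_\eps^{\otimes2}$. For a generic smooth section $(h_\eps)$ of $E'$, define
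$$Y_k=\{(x,(w_\eps))\in E\ :\ w_\eps^{\otimes 2}=h_\eps(x)\text{ for all }\eps\},$$
with projection $f\colon Y_k\to X$. This is a fiber product of $r$ branched double covers. It is compact, and by transversality it is a submanifold of $E$ with normal bundle $f^*E'$. Hence
$$TY_k\oplus f^*E'\cong f^*(TX\oplus E),$$
which orients $Y_k$. A point of $X$ where no $h_\eps$ vanishes has $2^r$ preimages. They all count positively because squaring is holomorphic, so $f$ has degree $2^r$.

Since $TX$ is stably trivial,
$$p(Y_k)=f^*\prod_\eps\frac{1+c_\eps^2}{1+4c_\eps^2},\qquad L(Y_k)=f^*\prod_\eps F(c_\eps),$$
where now
$$F(z)=\frac{z/\tanh z}{2z/\tanh2z}=\frac{\cosh^2z}{\cosh2z}.$$
By \eqref{prod}, $p_i(Y_k)=0$ for $0<i<k$. Moreover $(\log F)'=2\tanh z-2\tanh2z$, so \eqref{prod} and the signature theorem give
$$\sigma(Y_k)=2^r\,r\,(2-2^n)\tanh^{(n-1)}(0).$$
The Taylor series of $\tanh$ has $\tanh^{(n-1)}(0)=2^n(2^n-1)B_n/n$, and \eqref{sigY} follows.
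\end{proof}

\begin{example}
For $k=1$ the two line bundles on $\CP^1\times\CP^1$ are $\mathcal O(1,1)$ and its conjugate. After conjugating the second coordinate we may take the sections holomorphic. Then $Y_1$ is an intersection of three quadrics in $\CP^5$, a K3 surface, and \eqref{sigY} gives its signature $-2^6\cdot3\cdot\frac1{12}=-16$.
\end{example}

\begin{lemma}\label{odd}
For $k\geq 1$ there is a $4k$-manifold $Z_k$ such that $p_k[Z_k]$ is odd and all other Pontryagin numbers vanish.
\end{lemma}

\begin{proof}
We keep track of parity in Thom's independence argument \cite[Section 16]{ms}. For a partition $J=(j_1,\dots,j_q)$ of $k$, put $P_J=\CP^{2j_1}\times\dots\times\CP^{2j_q}$. Let $m_I$ be the monomial symmetric function of the Pontryagin roots belonging to a partition $I$ of $k$. By the product formula for these classes, $m_I[P_J]=0$ unless $I$ refines $J$, and $m_J[P_J]=\prod_a(2j_a+1)$. So the matrix $(m_I[P_J])$ is triangular with odd determinant. The $m_I$ and the monomials $p_I$ are $\Z$-bases of the same group, so $D=\det(p_I[P_J])$ is also odd. By Cramer's rule, some integer combination of the $P_J$ has $p_k=D$ and all other Pontryagin numbers zero.
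\end{proof}

\subsection{Dimension 32}
Together with Lemma \ref{none}, the next result proves Theorem \ref{main}.

\begin{theorem}
There are infinitely many pairwise nonhomeomorphic rational projective planes of dimension $32$.
\end{theorem}

\begin{proof}
By \eqref{sigY}, the odd part of $\sigma(Y_4)$ is $17\cdot127$, and the odd part of $\sigma(Y_8)$ is
$$d=(2^{15}-1)\cdot257\cdot3617=7\cdot31\cdot151\cdot257\cdot3617 .$$
By \eqref{ord}, the integer $\sigma(Z_8)=s_8\,p_8[Z_8]$ is odd. Thus $\gcd(\sigma(Y_8),\sigma(Z_8))$ divides $d$, and some integer combination $V$ of $Y_8$ and $Z_8$ has signature $d$. Its only nonzero Pontryagin number is $p_8$.

Each of the five prime factors of $d$ is $\equiv\pm1\pmod8$, so 2 is a square modulo $d$. As $2\sigma(Y_4)$ is prime to $d$, there are infinitely many positive integers $t$ with
$$2t^2\sigma(Y_4)^2\equiv1\pmod d .$$
For each of them, choose a manifold $N_t$ in the cobordism class
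$$2t^2\,[Y_4\times Y_4]+\frac{1-2t^2\sigma(Y_4)^2}{d}\,[V].$$
Then $\sigma(N_t)=1$. The total Pontryagin class of $Y_4\times Y_4$ is $(1+p_4(Y_4))\times(1+p_4(Y_4))$. Hence the Pontryagin numbers of $N_t$ involving $p_1$, $p_2$ or $p_3$ vanish, and
$$p_4^2[N_t]=2t^2\cdot2\,p_4[Y_4]^2=\bigl(2t\,p_4[Y_4]\bigr)^2 .$$
Here $p_4[Y_4]\neq0$, because $s_4\,p_4[Y_4]=\sigma(Y_4)\neq0$.

By Theorem \ref{surgery}, $N_t$ is cobordant to a rational projective plane $M_t$. The positive numbers $p_4^2[M_t]=p_4^2[N_t]$ are distinct for distinct $t$. Homeomorphisms preserve rational Pontryagin classes by Novikov's theorem \cite{no}, so no two of the $M_t$ are homeomorphic.
\end{proof}

\begin{remark}
The construction does not aim to list all Pontryagin numbers of rational projective planes; for that see \cite{su,ks}. It does show that dimensions 24 and 32 are decided by the same test. The number 2 is not a square modulo the numerator 691 of $|B_{12}|$, and it is a square modulo the numerator 3617 of $|B_{16}|$. The other factors of $d$ cause no trouble, since $(2^8)^2\equiv2\pmod{2^{15}-1}$ and $257\equiv1\pmod8$.
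\end{remark}

\begin{thebibliography}{99}

\bibitem{ad1} J.~F. Adams, \emph{On the non-existence of elements of Hopf invariant one}, Ann. of Math. (2) \textbf{72} (1960), 20--104.

\bibitem{ad2} J.~F. Adams, \emph{On the groups $J(X)$, I}, Topology \textbf{2} (1963), 181--195.

\bibitem{bg} J. Barge, \emph{Structures diff\'erentiables sur les types d'homotopie rationnelle simplement connexes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{9} (1976), 469--501.

\bibitem{fs} J. Fowler and Z. Su, \emph{Smooth manifolds with prescribed rational cohomology ring}, Geom. Dedicata \textbf{182} (2016); arXiv:1403.1801.

\bibitem{hi} F. Hirzebruch, \emph{The signature of ramified coverings}, Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 253--265.

\bibitem{ks} L. Kennard and Z. Su, \emph{On dimensions supporting a rational projective plane}, J. Topol. Anal. \textbf{11} (2019); arXiv:1702.07892.

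\bibitem{kr} M. Krannich and J. Reinhold, \emph{Characteristic numbers of manifold bundles over surfaces with highly connected fibers}, J. London Math. Soc. (2) \textbf{102} (2020); arXiv:1807.11539.

\bibitem{kreck} M. Kreck, \emph{Surgery and duality}, Ann. of Math. (2) \textbf{149} (1999), 707--754.

\bibitem{mi} J. Milnor, \emph{A procedure for killing homotopy groups of differentiable manifolds}, Proc. Sympos. Pure Math. III, Amer. Math. Soc., 1961, 39--55.

\bibitem{mh} J. Milnor and D. Husemoller, \emph{Symmetric Bilinear Forms}, Springer, 1973.

\bibitem{mk} J. Milnor and M. Kervaire, \emph{Bernoulli numbers, homotopy groups, and a theorem of Rohlin}, Proc. Internat. Congress Math. 1958, Cambridge Univ. Press, 1960, 454--458.

\bibitem{ms} J. Milnor and J. Stasheff, \emph{Characteristic Classes}, Ann. of Math. Studies 76, Princeton Univ. Press, 1974.

\bibitem{no} S.~P. Novikov, \emph{Topological invariance of rational classes of Pontrjagin}, Dokl. Akad. Nauk SSSR \textbf{163} (1965), 298--300.

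\bibitem{st} R.~E. Stong, \emph{Notes on Cobordism Theory}, Princeton Univ. Press, 1968.

\bibitem{su} Z. Su, \emph{Rational analogs of projective planes}, Algebr. Geom. Topol. \textbf{14} (2014), 421--438; arXiv:1010.3274.

\bibitem{sul} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 269--331.

\end{thebibliography}

\end{document}
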